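\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}\newcommand{\OO}{\mathcal O}
\newcommand{\Ext}{\operatorname{Ext}}\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Sym}{\operatorname{Sym}}\newcommand{\Hm}{H_{\rm mot}}

\title{Regulators on a product of two curves are Hodge correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A homologically trivial class in motivic cohomology defines an extension of motives. We prove that for a product of two curves, in any degree and weight, this extension occurs in the unipotent fundamental groupoid of a curve. It is therefore a motivic correlator with zero coproduct, and in weights above the dimension its real regulator is a Hodge correlator. Over $\overline\Q$ the curve can be taken to be the quotient of the upper half plane by a finite index subgroup of the modular group. This applies to all $K$-theory classes attached to symmetric squares and Rankin--Selberg products of weight two forms, and gives a non-congruence form of a conjecture of Goncharov.
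\end{abstract}

\section{Introduction}

\subsection{Summary}

Goncharov \cite{G} described the mixed Hodge structure on the fundamental group of a curve by explicit integrals, the Hodge correlators. They are the periods of certain elements of the motivic Lie coalgebra, the motivic correlators. He proposed to look among the latter for the classes responsible for special values of $L$-functions. His test case is $L(\Sym^2f,3)$, where $f$ is a cusp form of weight two.

Beilinson's conjecture \cite{B} places these classes in the $K$-theory of a \emph{surface}, the square of a modular curve. It is not clear why the fundamental group of a \emph{curve} should see them. We show that it does. This holds for every class on every product of two curves, and no finiteness hypothesis on $K$-groups is needed.

\subsection{Motives coming from curves}

Let $k$ be an algebraically closed subfield of $\C$. Let $\M$ be the Tannakian category of Nori motives over $k$ with rational coefficients \cite{HM}. For a smooth connected variety $W$ and $a,b\in W(k)$, the functions on the torsor of unipotent paths from $a$ to $b$ form an ind-object $\OO(W;a,b)$ of $\M$, see Section \ref{paths}.

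\begin{definition}
An object of $\M$ \emph{comes from curves} if it is obtained from subobjects of the $\OO(C;a,b)$, where $C$ runs over smooth connected curves, by sums, tensor products, duals and subquotients. An extension comes from curves if its middle term does.
\end{definition}

A homologically trivial class $\xi\in\Hm^{i+1}(Y,\Q(n))$ has an extension class
$$\varepsilon(\xi)\in\Ext^1_\M(\Q,H^i(Y)(n)).$$
Its Hodge realization is Beilinson's regulator of $\xi$.

\begin{theorem}\label{main}
Let $Y$ be a product of at most two smooth projective curves over $k$. For any $i,n$ and any homologically trivial $\xi\in\Hm^{i+1}(Y,\Q(n))$, the extension $\varepsilon(\xi)$ comes from curves.
\end{theorem}

\paragraph{Examples.} The statement passes to direct sums, direct summands and Tate twists of the motives of such $Y$. So it holds for the motive $h^2(A)$ of any abelian variety. It also holds for every smooth projective surface rationally dominated by a product of curves, such as abelian, Kummer and Fermat surfaces.

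\medskip
The known results concern number fields, low weights, or particular cycles. For $Y$ a point and $k=\overline\Q$, the theorem follows from the recent proof of Goncharov's universality conjecture for number fields by Kupers, Rudenko and Sierra \cite{KRS}, which relies on the theorems of Borel and Borel--Yang. The regulators on $K_2$ and $K_4$ of an elliptic curve were expressed by Eisenstein--Kronecker series in \cite{GL} and \cite{G2}. Pulte \cite{Pu}, following B.~Harris, found the Ceresa cycle in the fundamental group. Colombo \cite{C} and Sarkar and Sreekantan \cite{SS} did the same for particular classes in $K_1$. Petrov \cite{P} proved a universality theorem for \emph{semisimple} Galois representations, using the whole pro-algebraic fundamental group.

\subsection{Regulators as correlators}

We pass to graded-polarizable mixed $\Q$-Hodge structures. Let ${\rm L}$ be the Lie algebra of the unipotent radical of their Tannakian group. It is a pro-object in pure Hodge structures, and acts on ${\rm gr}^W$ of every mixed one. Let $\mathcal L$ be the dual Lie coalgebra.

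Take a smooth projective curve $X$, a finite set $S\subset X$, and a non-zero tangent vector $v_0$ at some $s_0\in S$. Put $S^*=S-\{s_0\}$. Then ${\rm L}$ acts on ${\rm gr}^W\pi_1^{\rm nil}(X-S,v_0)$ by special derivations. The dual of this action is the motivic correlator map \cite[Section 1.11]{G}:
$$\Cor:\ \mathcal{CL}ie^\vee_{X,S^*}(1)\longrightarrow\mathcal L.$$
Here $\mathcal{CL}ie^\vee_{X,S^*}$ is the space of cyclic words in ${\rm gr}^WH^1(X-S)$ modulo shuffle relations. We write $\Cor_{\mathcal H}$ for the Hodge correlator map.

Let $V=H^i(Y)(n)$, where $i<2n$. The associated graded of $\varepsilon(\xi)$ is $\Q\oplus V$. Applying ${\rm L}$ to $1\in\Q$ gives a map ${\rm L}\to V$. Denote its dual by $\varphi_\xi:V^\vee\to\mathcal L$.

\begin{theorem}\label{cor}
Let $Y$ be as in Theorem \ref{main}, and let $\xi_1,\dots,\xi_d\in\Hm^{i+1}(Y,\Q(n))$ be homologically trivial. There are a triple $(X,S,v_0)$ over $k$ and morphisms of Hodge structures $w_a:V^\vee\to\mathcal{CL}ie^\vee_{X,S^*}(1)$ with the following properties.

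(i) One has $\Cor\circ\, w_a=\varphi_{\xi_a}$. These correlators have zero coproduct.

(ii) Suppose that $n>\min(i,\dim Y)$, so that the real regulator ${\rm reg}(\xi_a)$ lies in $V\otimes\sqrt{-1}\,\R$. Then, with the normalization of the period map in \cite{G},
$$\langle{\rm reg}(\xi_a),\eta\rangle=\Cor_{\mathcal H}(w_a(\eta)),\qquad\eta\in V^\vee\otimes\C.$$

(iii) If $k=\overline\Q$, one can take $X-S=\Gamma\backslash\mathfrak H$ for a finite index subgroup $\Gamma\subset PSL_2(\Z)$, with $S$ the set of cusps.
\end{theorem}

\subsection{Arithmetic application: the symmetric square}

Let $f,g$ be weight two newforms, with rational coefficients for simplicity. Let $M_f,M_g$ be their motives of weight $-1$. Then $M_f\otimes M_g(n-2)$ and $\Sym^2M_f(n-2)$ are summands of $H^2(Y)(n)$, where $Y$ is a product of two modular curves. So Theorem \ref{cor} gives:

\begin{corollary}\label{sym}
For every $n\geq3$, each element of
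$$\Ext^1(\Q,\Sym^2M_f(n-2))\quad\mbox{or}\quad\Ext^1(\Q,M_f\otimes M_g(n-2))$$
defined by a $K$-theory class over $\overline\Q$ is a motivic correlator, with zero coproduct, of a curve $\Gamma\backslash\mathfrak H$. Its regulator is the corresponding Hodge correlator.
\end{corollary}

Beilinson's conjecture expresses $L(\Sym^2f,n)$, up to a period, as a determinant of regulators. Its size is two for odd $n$ and one for even $n$. Whenever this formula holds, the entries of the determinant are Hodge correlators on a single curve $\Gamma\backslash\mathfrak H$. This is the counterpart of the formula for Dedekind zeta values in \cite[Corollary C]{KRS}.

\paragraph{What is not proved.} For $n=3$, Conjecture 1.16 of \cite{G} asks for more than Corollary \ref{sym}. It requires $\Gamma$ to be a congruence subgroup, and the cyclic words to consist of two cuspidal divisors and two copies of $M_f^\vee$. We obtain neither restriction. We treat the extensions defined by $K$-theory, which are only conjectured to be all motivic extensions. We do not prove that non-zero classes exist, nor Beilinson's formula itself.

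\subsection{The structure of the paper}

Section \ref{s2} shows that an extension comes from curves if it is killed by embedding its kernel into an object which comes from curves. Section \ref{s3} supplies such objects: the cohomology of any complex of rational $K(\pi,1)$ varieties. In Section \ref{s4} we resolve sphere bundles over small open subsets of $Y$ by such varieties. In Section \ref{s5} we present an arbitrary class as a component of an Euler class, which vanishes on the sphere bundle. This proves Theorem \ref{main}. Section \ref{s6} deduces Theorem \ref{cor}.

The idea of computing Chern classes on Zariski open rational $K(\pi,1)$'s built from fiber type arrangements is due to Hain \cite{H}, see also \cite{HY}. He applied it to Grassmannians.

\section{Extension classes}\label{s2}

Varieties are smooth and quasi-projective over $k$. A \emph{complex of varieties} is a bounded chain complex whose terms are varieties, or formal direct summands of varieties, and whose differentials are $\Q$-linear combinations of morphisms. It defines an object of Voevodsky's category $DM$ of geometric motives with rational coefficients.

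We use the following theorem of Nori, see \cite[Section 10.1]{HM} and \cite{Har}. There is a contravariant tensor triangulated functor $R\Gamma:DM\to D^b(\M)$ taking $\Q(1)$ to $\Q(-1)$. On a complex of varieties, its Betti realization is the total complex of singular cochains. We write $H^i(B)=H^iR\Gamma(B)$.

A class $e\in\Hm^{i+1}(B,\Q(n))$ gives a map $\Q\to R\Gamma(B)(n)[i+1]$. It is homologically trivial if the induced map $\Q\to H^{i+1}(B)(n)$ vanishes. In that case the map lifts uniquely to $\tau_{\leq i}R\Gamma(B)(n)[i+1]$, and so defines
$$\varepsilon(e)\in\Ext^1_\M(\Q,H^i(B)(n)).$$
This class is natural in $B$, and compatible with shifts and twists.

\begin{lemma}\label{push}
Let $\varepsilon\in\Ext^1_\M(\Q,H)$, and let $f_a:H\to H_a$, $1\leq a\leq s$, be morphisms.

(i) If $\varepsilon$ and $H_1$ come from curves, so does $f_{1*}\varepsilon$.

(ii) If $H\to\bigoplus H_a$ is injective and all $f_{a*}\varepsilon$ come from curves, so does $\varepsilon$.

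(iii) If $f_1$ is injective, $f_{1*}\varepsilon=0$, and $H_1$ comes from curves, so does $\varepsilon$.
\end{lemma}

\begin{proof}
Let $E$ and $E_a$ be the middle terms of $\varepsilon$ and $f_{a*}\varepsilon$. In (i), $E_1$ is a quotient of $E\oplus H_1$. In (ii), $E$ embeds into $\bigoplus E_a$. In (iii), it embeds into $E_1\cong H_1\oplus\Q$.
\end{proof}

\section{Complexes of rational $K(\pi,1)$'s}\label{s3}

\subsection{Spaces of paths}\label{paths}

Let $Z^\bullet$ be a cosimplicial variety. The common kernel $N^q$ of the codegeneracies is a direct summand of $Z^q$. The complexes $N^0\to\dots\to N^r$, with $N^q$ in homological degree $-q$, form a projective system. Denote by $H^i(Z^\bullet)$ the inductive limit of their cohomology. It is an ind-object of $\M$.

The maps from the simplicial interval to $W$ which send the ends to $a,b$ form a cosimplicial variety $P^\bullet_{a,b}$ with terms $W^q$. Let $A$ be the commutative algebra of rational polynomial forms on $W(\C)$. The cochains of $P^\bullet_{a,b}$ form the bar complex computing $\Q_a\otimes^L_A\Q_b$. We set
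$$\OO(W;a,b)=H^0(P^\bullet_{a,b}).$$
By theorems of Chen and Beilinson, this is the ring of functions on the torsor of unipotent paths \cite[Section 3]{DG}. In particular, a map which is surjective on $\pi_1$ induces an injection on these ind-objects.

\begin{lemma}\label{lef}
Let $W$ be connected. There are a connected affine curve $C$, points $x,y\in C$, and a map $(C,x,y)\to(W,a,b)$ surjective on $\pi_1$. So $\OO(W;a,b)$ is a union of objects coming from curves.
\end{lemma}

\begin{proof}
This is clear if $\dim W\leq1$. Otherwise blow up $a$ and $b$, which does not change $\pi_1$, and embed the result into a projective space. A general linear section of dimension one is smooth and connected. It is surjective on $\pi_1$ by the Lefschetz theorem for quasi-projective varieties \cite[Part II, 1.2]{GM}. It meets the exceptional divisors, since they are complete. Remove one more point to make it affine.
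\end{proof}

\subsection{Rational $K(\pi,1)$'s}

A connected variety is a \emph{rational $K(\pi,1)$} if its Sullivan minimal model is generated in degree one. The Koszul resolution then shows that $\Q_a\otimes_A^L\Q_b$ has cohomology only in degree zero.

\begin{lemma}\label{fib}
Let $W\to B$ be a topological fiber bundle whose fiber is a connected affine curve, with unipotent monodromy on its $H^1$. If $B$ is a rational $K(\pi,1)$, so is $W$.
\end{lemma}

\begin{proof}
This is well known, see \cite{FR} and \cite[Section 5]{H}. The fiber is homotopic to a wedge of circles, so its minimal model is generated in degree one. Since the monodromy is unipotent, one gets a Sullivan model of $W$ by adjoining these generators to the minimal model of $B$ \cite[Theorem 20.3]{Hal}.
\end{proof}

\begin{lemma}\label{open}
Let $Y$ be a product of at most two smooth projective curves. Every dense open subset of $Y$ contains a dense affine open $U$ which has a finite \'etale cover $U'$ by a rational $K(\pi,1)$.
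\end{lemma}

\begin{proof}
Only the case $Y=X_1\times X_2$ needs an argument. Enlarge the complement of the open set to a reduced curve $D$ containing some $X_1\times\{x\}$. Over a dense affine open $B\subset X_1$ the curve $D$ is finite \'etale. It is relatively ample, so $U=(B\times X_2)-D$ is affine.

Let $C\to B$ be a connected finite \'etale cover splitting $D$. Then $U'=U\times_BC$ is the complement of disjoint sections in $C\times X_2$. The group $H^1$ of a fiber of $U'\to C$ is an extension of the space of residues by $H^1(X_2)$. The monodromy is trivial on both, so Lemma \ref{fib} applies.
\end{proof}

\subsection{The resolution by stars}

\begin{proposition}\label{star}
Let $K$ be a complex of varieties whose terms are finite disjoint unions of rational $K(\pi,1)$'s. Then every $H^i(K)$ comes from curves.
\end{proposition}

Knowing this for each term of $K$ is not enough, since the extensions between the cohomology groups of different terms are exactly what we are after. We need a resolution which is strictly functorial.

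\begin{proof}
Place $K$ in homological degrees $t\geq0$. Choose a finite non-empty set $S_W\subset W(k)$ for each component $W$ of each $K_t$, so that every morphism $W\to W'$ occurring in the differential takes $S_W$ into $S_{W'}$. This is done by descending induction on $t$.

Consider the star with $p+1$ edges, numbered $0,\dots,p$ and oriented away from the center. Its maps to $W$ which send the outer ends into $S_W$ form a cosimplicial variety
$$Z_p^q(W)=W\times(S_W\times W^q)^{p+1}.$$
It is simplicial in $p$, and functorial in $(W,S_W)$. Evaluation at the center is an augmentation to the constant cosimplicial variety $W$.

Let $N_p^q(W)$ be the normalization in $q$. Fix $\rho\geq0$ with $\rho\geq i+2$. Let $T_r$ be the total complex of the $N_p^q(K_t)$ with $0\leq p\leq\rho$ and $0\leq q\leq r$, placed in degree $t+p-q$. The augmentation gives $T_r\to K$.

\emph{Step 1. The map $H^i(K)\to H^i(T_r)$ is an isomorphism for every $r$.}
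Each of the $q$ codegeneracies of $Z_p^q(W)$ omits one factor $W^{p+1}$. Hence
$$H^*(N_p^q(W))=H^*(W\times S_W^{p+1})\otimes H^{>0}(W^{p+1})^{\otimes q},$$
and this lies in degrees $\geq q$.

For fixed $q$, the simplicial variety $Z_\bullet^q(W)$ is the \v Cech nerve of the projection $W\times S_W\times W^q\to W$. The projection has a section, so the augmented complex is contractible. The same is true for its direct summand given by the normalization. After truncation at $p=\rho$, the cohomology of this summand therefore lies in degrees $\geq\rho+q$. It enters the cone of $T_r\to K$ with a shift by $t-q$. So the cone has no cohomology in degrees $<\rho$, which proves the claim.

\emph{Step 2. The groups $H^v(Z_p^\bullet(W))$ vanish for $v\neq0$, and}
\begin{equation}\label{h0}
H^0(Z_p^\bullet(W))=\bigoplus_{s_0,\dots,s_p\in S_W}\ \bigotimes_{j=1}^p\OO(W;s_0,s_j).
\end{equation}
Fix the images $s_0,\dots,s_p$ of the outer ends. Contracting the edge number $0$ gives a cosimplicial map from $\prod_{j=1}^pP^\bullet_{s_0,s_j}$ to this component of $Z_p^\bullet(W)$. We check in the Betti realization that it is a quasi-isomorphism.

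By the Eilenberg--Zilber theorem, the cochains of the target are given by $B_0\otimes_A\dots\otimes_AB_p$, where $B_j$ is the bar resolution of the $A$-module $\Q_{s_j}$. Our map replaces $B_0$ by $\Q_{s_0}$. The $B_j$ are semi-free, so this is a quasi-isomorphism. The result is $\bigotimes_{j=1}^p(\Q_{s_0}\otimes_A^L\Q_{s_j})$, which has cohomology only in degree zero. The K\"unneth isomorphism is a morphism in $\M$, so (\ref{h0}) follows.

\emph{Step 3.} Filter $T_r$ by $t+p$. The filtration is finite, of length independent of $r$. Pass to the limit over $r$ in its spectral sequence. By Step 2, the term $E_1$ consists of one row. By Step 1, $H^i(K)$ is a cohomology object of this row. So it is a subquotient of a finite sum of ind-objects (\ref{h0}), and Lemma \ref{lef} completes the proof.
\end{proof}

In particular, for $U$ as in Lemma \ref{open} the objects $H^i(U)\subset H^i(U')$ come from curves.

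\section{Sphere bundles}\label{s4}

\subsection{Triangular arrangements}

Let $F_0$ be a subfield of $\C$. Call a finite set $\mathcal A$ of linear hyperplanes in $F_0^N$ \emph{triangular} if the following holds in suitable linear coordinates $x_1,\dots,x_N$:
\begin{itemize}
\item $\mathcal A$ contains the coordinate hyperplanes.
\item If $x_s=\ell(x_1,\dots,x_{s-1})$ and $x_s=\ell'(x_1,\dots,x_{s-1})$ are distinct members of $\mathcal A$, then the hyperplane $\ell=\ell'$ belongs to $\mathcal A$.
\end{itemize}
These arrangements are of fiber type \cite{FR}. Forgetting the coordinates one at a time presents the complement as a tower, in which each step is an affine line with disjoint sections removed. The group $GL_N(F_0)$ permutes the triangular sets.

\begin{lemma}\label{tri}
Let $v\in\C^N-0$. Any finite set $\mathcal A_0$ of $F_0$-hyperplanes missing $v$ is contained in a triangular set of hyperplanes missing $v$.
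\end{lemma}

\begin{proof}
We may assume that $\mathcal A_0$ is non-empty. The case $N=1$ is clear, so let $N>1$. Let $\lambda$ run over equations of the members of $\mathcal A_0$. Choose $e\in F_0^N$ outside the line $\C v$, so that the $\lambda(e)$ are non-zero and the ratios $\lambda(v)/\lambda(e)$ are distinct. This is possible because each condition excludes a proper linear subspace of $\C^N$.

Normalize by $\lambda(e)=1$. The differences $\lambda-\lambda'$ are forms on $F_0^N/F_0e$ which do not vanish at the image of $v$. By induction their zero sets lie in a triangular set $\mathcal A'$ missing this image, with coordinates $x_1,\dots,x_{N-1}$. Take one of the $\lambda$ as $x_N$. Then $\mathcal A_0\cup\mathcal A'$ is triangular.
\end{proof}

Fix $r\geq0$. The complement of the zero section in the bundle $\OO(1)^N$ on $\PP^r$ is
$$\Sigma=\bigl((\A^N-0)\times(\A^{r+1}-0)\bigr)/\mathbb G_m.$$
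Let $\mathfrak O$ be the set of pairs $o=(\mathcal A,I)$, where $\mathcal A$ is triangular and $I\subset\{0,\dots,r\}$ is non-empty. Order it by reverse inclusion. To $o$ corresponds the open set
$$\Sigma_o=\{[v,w]\ :\ v\notin\textstyle\bigcup\mathcal A,\ \ w_a\neq0\mbox{ for }a\in I\}\ \cong\ (\A^N-\bigcup\mathcal A)\times\mathbb G_m^{|I|-1}\times\A^{r+1-|I|}.$$

\begin{lemma}\label{nerve}
The augmented double complex of singular chains
$$\cdots\longrightarrow\bigoplus_{o_0<o_1}C_*(\Sigma_{o_0}(\C))\longrightarrow\bigoplus_{o_0}C_*(\Sigma_{o_0}(\C))\longrightarrow C_*(\Sigma(\C))$$
is acyclic.
\end{lemma}

\begin{proof}
Consider the corresponding complex of sheaves on $\Sigma(\C)$, formed by the constant sheaves on the $\Sigma_{o_0}(\C)$ extended by zero. Its stalk at a point is the augmented order complex of the set of $o$ such that $\Sigma_o(\C)$ contains this point. By Lemma \ref{tri} that set is non-empty and directed downwards. So the complex of sheaves is exact.

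Apply cohomology with compact supports, which commutes with direct sums and has finite cohomological dimension. Then use Poincar\'e duality.
\end{proof}

\subsection{The cohomology of a sphere bundle}

Let $Y$ be a product of at most two curves, and $F=k(Y)$. Let $P$ be a finite set of simplices in the nerve of $GL_N(F)$, closed under faces. For a small open $U\subset Y$, all matrices occurring in $P$ lie in $GL_N(\OO(U))$. They define a vector bundle $\mathcal E$ of rank $N$ on the semi-simplicial variety $P\times U$.

Let $\mathcal S_U$ be the complement of the zero section in the bundle $\mathcal E\otimes\OO(1)$ on $P\times U\times\PP^r$. Its term of degree $p$ is $P_p\times U\times\Sigma$. One face map acts on $\Sigma$ by a matrix, and the others act trivially. We regard $\mathcal S_U$ as a complex of varieties.

\begin{proposition}\label{sphere}
For all sufficiently small $U$ as in Lemma \ref{open}, the cohomology of $\mathcal S_U$ comes from curves.
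\end{proposition}

\begin{proof}
Choose a countable algebraically closed field $k_0\subset k$ over which $Y$ and $P$ are defined. Put $F_0=k_0(Y)$, and choose a $k_0$-embedding $F_0\subset\C$. It determines a point $u\in Y(\C)$ lying in every dense open set defined over $k_0$.

\emph{Finite pieces of the resolution.} A \emph{cell} of bidegree $(p,q)$ is a simplex of $P_p$ together with a chain $o_0<\dots<o_q$ in $\mathfrak O$. Cells have faces of two kinds. Those of the first kind omit a member of the chain. Those of the second kind are the faces in $P$, where the face which acts on $\Sigma$ by a matrix also applies this matrix to the chain.

Let $Q$ be a finite set of cells closed under faces. For each $o$ occurring in $Q$, let $\Sigma_{o,U}\subset U\times\Sigma$ be obtained by removing the closure of $\Sigma-\Sigma_o$. The inclusions and the actions of the matrices extend to these open sets. If $U$ is small enough, then each $\Sigma_{o,U}\to U$ is a tower of affine lines with disjoint sections removed. Indeed, this only requires finitely many non-zero elements of $F_0$ to be units on $U$.

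Attach the variety $\Sigma_{o_0,U}$, in degree $p+q$, to each cell of $Q$. We get a complex of varieties $K(Q)$ over $U$, with an augmentation $K(Q)\to\mathcal S_U$. Let $D(Q)$ be its cone. Thus $D(\emptyset)=\mathcal S_U$.

The fiber $D(Q)_u$ does not depend on $U$, and its homology is finite dimensional. By Lemma \ref{nerve}, applied to each simplex of $P$, the inductive limit of these homology groups over all $Q$ is zero. So there are
$$\emptyset=Q_0\subset Q_1\subset Q_2\subset Q_3$$
such that each map $D(Q_a)_u\to D(Q_{a+1})_u$ is zero on homology.

\emph{Passing to the total space.} Take $U$ defined over $k_0$ and small enough for $Q_3$. All our varieties are towers of fiber bundles over $U(\C)$. So the cohomology groups of the fibers of $D(Q_a)$ form local systems $\mathcal H_a^t$. The maps $\mathcal H_{a+1}^t\to\mathcal H_a^t$ vanish at $u$, hence everywhere.

Now shrink $U$ to any open set as in Lemma \ref{open}. The Leray spectral sequence
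$$H^s(U,\mathcal H_a^t)\Longrightarrow H^{s+t}(D(Q_a))$$
shows that each map $H^*(D(Q_{a+1}))\to H^*(D(Q_a))$ raises the Leray filtration by one. Since $U$ is affine of dimension at most two, only $s=0,1,2$ occur. Therefore the composite $H^*(D(Q_3))\to H^*(\mathcal S_U)$ is zero. Equivalently,
$$H^*(\mathcal S_U)\longrightarrow H^*(K(Q_3))$$
is injective.

Finally put $K'=K(Q_3)\times_UU'$. The trace shows that $H^*(K(Q_3))\to H^*(K')$ is injective. The terms of $K'$ are disjoint unions of towers of punctured lines over $U'$, with trivial monodromy on $H^1$ at each step. By Lemma \ref{fib} these towers are rational $K(\pi,1)$'s. So $H^*(K')$ comes from curves by Proposition \ref{star}, and so does its subobject $H^*(\mathcal S_U)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\subsection{The generic point}

\begin{proposition}\label{gen}
Let $Y$ be a product of $m\leq2$ curves, and let $\xi\in\Hm^{m+1}(Y,\Q(n))$ be homologically trivial. Then $\varepsilon(\xi|_U)$ comes from curves for some dense open $U$.
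\end{proposition}

\begin{proof}
All open sets below are taken as in Lemma \ref{open}, so that $H^m(U)$ comes from curves.

If $n\leq m$, then $\Hm^{m+1}(F,\Q(n))=0$ for the field $F=k(Y)$. So $\xi|_U=0$ for small $U$, and the extension splits. From now on let $n>m$, and put $j=2n-m-1\geq1$.

\emph{The class as a Chern class.} The Chern class
$$c_n:K_j(F)\otimes\Q\longrightarrow\Hm^{2n-j}(F,\Q(n))$$
is surjective. Indeed, for $j>0$ it is a non-zero multiple of a component of the Chern character, and the latter is an isomorphism \cite{Bl}, \cite{L}. By its definition \cite{Gi}, the map $c_n$ factors through $H_j(GL(F),\Q)$, where it is the slant product with the Chern class of the tautological bundle.

So there are $N\geq n$, a finite set $P$ as in Section \ref{s4}, and a rational $j$-cycle $z$ on $P$, such that for all small $U$
$$\xi|_U=c_n(\mathcal E)/z.$$

\emph{The Chern class as an Euler class.} Put $r=N-n$ and $B=P\times U\times\PP^r$. Let $h$ be the hyperplane class of $\PP^r$. Since $h^{r+1}=0$, we have
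$$e:=c_N(\mathcal E\otimes\OO(1))=c_n(\mathcal E)h^r+c_{n+1}(\mathcal E)h^{r-1}+\dots+c_N(\mathcal E)\ \in\ \Hm^{2N}(B,\Q(N)).$$
The motive of $B$ is $C_*(P)\otimes M(U)\otimes M(\PP^r)$. The cycle $z$ and the summand $\Q(r)[2r]$ of $M(\PP^r)$ dual to $h^r$ give a morphism
$$\iota:M(U)(r)[2r+j]\longrightarrow M(B),\qquad\iota^*e=\xi|_U.$$

The cohomology of $B$ has weights at most $2m+2r<2N$. Hence $e$ is homologically trivial, and $\varepsilon(\xi|_U)$ is the push-out of $\varepsilon(e)$ along
$$\iota^*:H^{2N-1}(B)(N)\longrightarrow H^m(U)(n).$$
By Lemma \ref{push}(i), it remains to show that $\varepsilon(e)$ comes from curves.

\emph{Killing the Euler class.} The pull-back of $\mathcal E\otimes\OO(1)$ to $\mathcal S_U$ has a nowhere vanishing section. By the Whitney formula, $e$ becomes zero on $\mathcal S_U$. So $\varepsilon(e)$ is killed by the map
$$H^{2N-1}(B)(N)\longrightarrow H^{2N-1}(\mathcal S_U)(N).$$
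The fibers of $\mathcal S_U\to B$ are $\C^N-0$, so this map is injective by the Gysin sequence. For small $U$ its target comes from curves by Proposition \ref{sphere}. We conclude by Lemma \ref{push}(iii).
\end{proof}

\subsection{The projective variety}

We use induction on the number $m$ of factors of $Y$. The motive of a curve $X$ is $\Q\oplus h_1(X)\oplus\Q(1)[2]$. So $M(Y)$ is a sum of objects $h_I(s)[2s]$, where $h_I=\bigotimes_{a\in I}h_1(X_a)$. The motive $h_I$ is a summand of the motive of $\prod_{a\in I}X_a$, and has cohomology only in degree $|I|$. By Lemma \ref{push}(ii) we may treat the summands separately. Thus we may assume that $i=m$.

Take $U$ as in Proposition \ref{gen}. If $m\leq1$, then $H^m(Y)\to H^m(U)$ is injective, and Lemma \ref{push}(ii) applies.

If $m=2$, the kernel of this map is spanned by divisor classes. The intersection form is non-degenerate on the rational N\'eron--Severi group. So there are finitely many smooth projective curves $Z_a\to Y$ such that
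$$H^2(Y)\longrightarrow H^2(U)\oplus\bigoplus_aH^2(Z_a)$$
is injective. The extensions $\varepsilon(\xi|_{Z_a})$ come from curves by induction. One more application of Lemma \ref{push}(ii) proves the theorem. \qed

\section{Motivic and Hodge correlators}\label{s6}

We now prove Theorem \ref{cor}. All objects are taken in the Hodge realization.

\paragraph{1. The choice of the curve.} Let $E_a$ be the middle term of $\varepsilon(\xi_a)$. By Theorem \ref{main}, the $E_a$ lie in the Tannakian category generated by finitely many ind-objects $\OO(C_b;x_b,y_b)$. Apply Lemma \ref{lef} to $\prod C_b$. We get one affine curve $C$ such that all these ind-objects embed into $\OO(C;x,y)$.

Let $X$ be the compactification of $C$, and $v_0$ a non-zero tangent vector at a point $s_0\in X-C$. Let $S$ be any finite set of at least three points which contains $X-C$, $x$ and $y$.

If $k=\overline\Q$, Belyi's theorem \cite{Be} provides a map $\beta:X\to\PP^1$, unramified outside $\{0,1,\infty\}$, which sends a given finite set into $\{0,1,\infty\}$. So we may take $S=\beta^{-1}\{0,1,\infty\}$. Then $X-S$ is a finite \'etale cover of $\Gamma(2)\backslash\mathfrak H$. This gives (iii).

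\paragraph{2. From paths to loops.} Let $\mathcal T$ be the Tannakian category generated by $\pi_1^{\rm nil}(X-S,v_0)$ and the pure Hodge structures.

\begin{lemma}\label{loops}
The ind-object $\OO(C;x,y)$ lies in $\mathcal T$.
\end{lemma}

\begin{proof}
The subgroup of the Tannakian group which acts trivially on $\mathcal T$ is pro-unipotent. Let $g$ be a rational point of it. We must show that $g$ fixes every unipotent path in $C$ from $x$ to $y$.

Choose a non-zero tangent vector $v_x$ at $x$. The torsors of paths with tangential end points carry mixed Hodge structures, compatible with composition and with the inclusion $X-S\subset C$ \cite{D}. The logarithm $T_x$ of the small loop at $v_x$ spans a copy of $\Q(1)$, so $g$ fixes it.

Let $\gamma$ be a unipotent path in $X-S$ from $v_0$ to $v_x$. Write $g(\gamma)=c\gamma$, where $c$ is a loop at $v_x$. Since $g$ fixes $\gamma^{-1}T_x\gamma\in\pi_1^{\rm nil}(X-S,v_0)$, the loop $c$ commutes with $T_x$. But $T_x$ is a free generator of a free pronilpotent Lie algebra. Hence $c\in\exp(\Q T_x)$, and $c$ becomes trivial in $C$.

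Every path in $C$ from $v_0$ to $x$ is the image of such a $\gamma$, so $g$ fixes it. The same holds for $y$. Composing paths gives the lemma.
\end{proof}

\paragraph{3. The motivic correlators.} Let ${\rm I}\subset{\rm L}$ be the kernel of the action on ${\rm gr}^W\pi_1^{\rm nil}(X-S,v_0)$. The functor ${\rm gr}^W$ is an exact tensor functor, and ${\rm L}$ acts by zero on pure objects. So ${\rm I}$ acts by zero on ${\rm gr}^W$ of every object of $\mathcal T$. By Lemma \ref{loops} this applies to $E_a$.

Thus the map ${\rm L}\to V$ defined by $E_a$ factors through ${\rm L}/{\rm I}$, which is a subobject of the Lie algebra of special derivations. Polarizable Hodge structures are semisimple, so the map extends to all special derivations. Let $w_a$ be the dual of such an extension. Then $\Cor\circ\,w_a=\varphi_{\xi_a}$ by the definition of $\Cor$.

Since ${\rm L}$ acts by zero on $V$, the map ${\rm L}\to V$ kills commutators. So the coproduct vanishes on the image of $\varphi_{\xi_a}$. This proves (i).

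\paragraph{4. The periods.} Extend scalars to $\R$. If $n>\min(i,\dim Y)$, the Hodge types of $V$ are $(-p,-q)$ with $p,q\geq1$. Hence $\Ext^1(\R,V\otimes\R)=V\otimes\sqrt{-1}\,\R$, and the class of $E_a\otimes\R$ is ${\rm reg}(\xi_a)$.

The period map of \cite[Lemma 1.13]{G} sends $\varphi_{\xi_a}(\eta)$ to $\langle{\rm reg}(\xi_a),\eta\rangle$. By \cite[Theorem 1.14]{G}, its composition with $\Cor$ is the Hodge correlator map. Applying it to (i) gives (ii). \qed

\paragraph{Problem.} Does Theorem \ref{main} hold for products of three or more curves? This would cover all symmetric powers $\Sym^mM_f$. Our argument stops at Lemma \ref{open}: splitting a divisor on a threefold replaces the base by a surface which is no longer a product.

\end{document}
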